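\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Bern}{\operatorname{Bern}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\isr}{\operatorname{isr-cc}}
\newcommand{\psr}{\operatorname{psr-cc}}
\newcommand{\SGIP}{\mathrm{SGIP}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\yes}{\textsf{yes}}
\newcommand{\no}{\textsf{no}}
\newcommand{\dyes}{\mathcal{Y}}
\newcommand{\dno}{\mathcal{N}}

\title{A Short Proof of the Exponential Gap between\\ Perfectly and Imperfectly Shared Randomness}
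\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two players who hold the same random string can solve some problems with far less communication than two players who hold noisy copies of it. Canonne, Guruswami, Meka and Sudan determined how large the loss can be. A $k$-bit protocol with perfectly shared randomness can be simulated with $2^{O(k)}$ bits when the sharing is imperfect, and some problems need $2^{\Omega(k)}$ bits, however slight the noise. Their lower bound combines an invariance principle, a reduction from set disjointness, and a bound on agreement distillation. We give a short direct proof of their theorem, with the same hard problem and the same asymptotic bound against interactive protocols. The hard input is built greedily, one coordinate at a time, using a single potential function. Beyond elementary inequalities, the only result used is Bonami's hypercontractive inequality. The proof also gives an explicit bound on the input length.
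\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that Alice holds a set containing about a $1/q$ fraction of a huge universe, that Bob holds another set, and that they want to know whether Bob's set contains nearly all of Alice's or only about half of it. With a common random string this is easy. They sample $O(q)$ elements together, Alice points to the few that lie in her set, and Bob looks those up. The cost is $O(\log q)$ bits, whatever the size of the universe. Now flip each bit of Bob's copy of the random string with some small probability. The players no longer sample the same elements, and the protocol breaks down. Can a different protocol do nearly as well?

Communication with such \emph{imperfectly shared randomness} was studied by Bavarian, Gavinsky and Ito~\cite{BGI14} for simultaneous messages, and by Canonne, Guruswami, Meka and Sudan~\cite{CGMS15} for interactive protocols. The main theorem of~\cite{CGMS15} has two halves. Imperfect sharing increases communication at most exponentially, and the problem above needs $\Omega(\sqrt q)$ bits, so an exponential increase does occur. The first half has since been extended to other sources of correlation by Ghazi and Jayram~\cite{GJ18}, and to the simulation of entanglement-assisted protocols by Kundu and Lalonde~\cite{KL26}.

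The second half is the difficult one, and the original proof is the only one we know of. It first describes interactive strategies as points of certain convex bodies. It then derives an invariance principle for functions with values in these bodies from the work of Mossel~\cite{Mos10} and of Isaksson and Mossel~\cite{IM12}. This turns strategies with no common influential variable into a protocol for a Gaussian problem, which is shown to be hard by a reduction from set disjointness~\cite{KS92,Raz92}. The remaining strategies are turned into a way of agreeing on a random index, which a theorem of Bogdanov and Mossel~\cite{BM11} rules out.

In this paper we replace that chain by one inequality for functions of a single input bit, applied greedily to each coordinate in turn. We need no Gaussian variables, no influences, no geometry of strategies, and no earlier communication lower bound. We also include a brief proof of the simulation, so that both halves of the theorem are proved here in full. The results of~\cite{CGMS15} on compression and agreement distillation are neither used nor revisited.

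\section{Model, Statement of Results and Main Ideas}\label{sec:model}

Logarithms are to base $2$. For $x,y\in\{0,1\}^n$ we write $|x|=\sum_i x_i$ and $\ip{x}{y}=\sum_i x_iy_i$. For a random variable $W$ we write $\|W\|_p=(\E|W|^p)^{1/p}$.

\subsection{Model}

Let $\rho\in[0,1]$. The notation $r\sim_\rho s$ means that $r$ and $s$ are strings over $\{+1,-1\}$, of any length, whose coordinate pairs are independent and satisfy $\E r_i=\E s_i=0$ and $\E r_is_i=\rho$. Alice sees $r$ and her input $x$, Bob sees $s$ and his input $y$, and both have private coins. A $k$-bit protocol is a binary tree of depth at most $k$ in which each internal node belongs to one player, who chooses the next bit. At the leaf, Bob accepts or rejects. We write $\acc(x,y)$ for the probability that he accepts.

A protocol solves a promise problem $P$ if $\acc\ge 2/3$ on \yes-instances and $\acc\le1/3$ on \no-instances. The least $k$ for which this is possible is $\isr_\rho(P)$. The case $\rho=1$ is perfect sharing, and is written $\psr(P)$; here the tree may also depend on the shared string. A superscript ``ow'' restricts to protocols in which only Alice speaks. The complexity of a family $(P_n)_n$ is the supremum over $n$.

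\begin{remark}\label{rem:expected}
In~\cite{CGMS15}, cost is defined as the expected number of bits on the worst input. A protocol of expected cost $c$ can be made to stop and reject once it would exceed $15c$ bits. By Markov's inequality it then satisfies
\begin{equation}\label{eq:weak}
\acc\ge 3/5\ \text{ on \yes-instances},\qquad \acc\le 1/3\ \text{ on \no-instances}.
\end{equation}
Whenever we are given a protocol below, we use only~\eqref{eq:weak}. Our theorems therefore hold for expected cost too, with $2^{15k}$ in place of $2^k$ in the simulation and a factor of $15$ lost in the lower bound.
\end{remark}

\subsection{Problems, Results and Techniques}

The two halves of the main theorem of~\cite{CGMS15} are as follows.

\begin{theorem}\label{thm:upper}
Let $\rho>0$ and $k\ge1$. If $\psr(P)\le k$, then $\isr^{\rm ow}_\rho(P)=O(2^k/\rho^2)$. In particular, $\isr^{\rm ow}_\rho(P)\le c^k$ for a constant $c$ depending only on $\rho$.
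\end{theorem}

\begin{theorem}\label{thm:separation}
For every $k$ there is a promise problem $P=(P_n)_n$ such that $\psr^{\rm ow}(P)\le k$ and, for every $\rho<1$, $\isr_\rho(P)=2^{\Omega(k)}$.
\end{theorem}

The separating problem is the one called $\textsc{SparseGapInnerProduct}^n_{.99q,\,.9/q,\,.6/q}$ in~\cite{CGMS15}.

\begin{definition}
For positive integers $q$ and $n$, the inputs of $\SGIP^n_q$ are pairs $x,y\in\{0,1\}^n$ with $|x|\le n/(.99q)$. Such a pair is a \yes-instance if $\ip{x}{y}\ge .9n/q$, and a \no-instance if $\ip{x}{y}<.6n/q$.
\end{definition}

The main technical theorem of~\cite{CGMS15} is an $\Omega(\sqrt q)$ lower bound for this problem when $n$ is sufficiently large. We prove it in an explicit form.

\begin{theorem}\label{thm:main}
For all positive integers $q,n$ and all $\rho\in[0,1)$,
\[
\isr_\rho(\SGIP^n_q)\ \ge\ \min\Bigl\{\frac{\sqrt q}{12}-1,\ \ \frac{1-\rho}{26}\log n-\log q\Bigr\}.
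\]
Moreover, for every $q$ and $\rho<1$, we have $\isr_\rho(\SGIP^n_q)\ge\sqrt q/24$ for all sufficiently large $n$.
\end{theorem}

The dependence on $n$ has the right order. With $q=\lceil\log n\rceil^2$ the problem costs $O(\log\log n)$ bits under perfect sharing (Proposition~\ref{prop:psr}) and $\Omega_\rho(\log n)$ bits under imperfect sharing. By Newman's theorem~\cite{New91}, $O(\log n)$ bits suffice even with private coins.

\paragraph{Remarks on the proofs.}
Suppose first that $x$ and $y$ are uniform strings whose coordinates have correlation $\theta$. Hypercontractivity gives $\E[a(x)b(y)]\le\|a\|_p\|b\|_p$ with $p=1+\theta$. Summing this over the rectangles of a protocol shows that $\Omega(1/\theta)$ bits are needed to tell such inputs from independent ones. The coordinates of our \yes-instances have correlation about $1/\sqrt q$, so we would like the same inequality with $p=1+O(1/\sqrt q)$. Because $x$ is sparse, that inequality is false, as the sampling protocol shows.

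We therefore follow the usual inductive proof of the inequality, with the product of the two norms as a potential, and look at where it breaks. A correlated coordinate can raise the potential only if Alice's function jumps at that coordinate and Bob's function varies there too. After averaging over $r\sim_\rho s$, such coincidences contribute only a higher-order term. This gives a dichotomy: \emph{either a correlated coordinate does not raise the potential, or an independent coordinate lowers it by a fixed amount.} We use a correlated coordinate whenever the first case holds. The potential is bounded, so the second case is rare, and the resulting input is a \yes-instance with high probability.

Several ingredients come from earlier work. From~\cite{CGMS15} we take the problem, the distribution on \no-instances, the use of $\rho<1$ to keep the players from attending to the same coordinate, and the idea of making a few protocol-dependent coordinates independent. The closest precedent for our method is the proof of Majority is Stablest by De, Mossel and Neeman~\cite{DMN13}. They replace the invariance principle by an induction over coordinates, for functions bounded away from zero, with a third-order error at each step. Our potential is instead the one from the two-function proof of hypercontractivity (see~\cite{OD14}), and the greedy choice leaves no error terms to add up. Bounding rectangles by hypercontractivity and then summing over transcripts is a known technique, used for example by Guruswami and Radhakrishnan~\cite{GR16} and by Sahasranand and Tyagi~\cite{ST20}. Counting exceptional steps against a bounded potential is familiar from regularity lemmas. What we add is the dichotomy (Lemma~\ref{lem:one}) and the greedy construction (Lemma~\ref{lem:greedy}).

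We claim no novelty for the proof of Theorem~\ref{thm:upper}. It writes the acceptance probability as an inner product, as in~\cite{CGMS15,LS09}, and estimates it with the random-sign sketch of Alon, Matias and Szegedy~\cite{AMS99}. A Gaussian version of this estimator is outlined in~\cite{CGMS15}.

\paragraph{Organization.}
Section~\ref{sec:general} proves Theorem~\ref{thm:upper} and deduces Theorem~\ref{thm:separation} from Theorem~\ref{thm:main}. Section~\ref{sec:main} proves Theorem~\ref{thm:main} from the one-coordinate lemma, which is proved in Section~\ref{sec:one}.

\section{Relating perfect and imperfect sharing}\label{sec:general}

\subsection{Protocols as sums of products}

All we need to know about protocols is the rectangle property. For a leaf $\pi$, let $a_\pi(x,r)$ be the probability, over Alice's private coins, that she follows the path to $\pi$ at each of her nodes on it. Let $b_\pi(y,s)$ be the probability that Bob does the same at his nodes and accepts at $\pi$. Then
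\begin{equation}\label{eq:rect}
\acc(x,y)=\sum_\pi\E_{r\sim_\rho s}\bigl[a_\pi(x,r)\,b_\pi(y,s)\bigr],
\end{equation}
and a $k$-bit protocol has at most $2^k$ leaves.

\subsection{The simulation}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For each input length, a $k$-bit protocol with perfect sharing is a distribution $(w_R)$ on finitely many deterministic protocols $R$. Pad these so that every leaf has depth $k$. For a leaf $\pi$ of $R$, let $a_{R,\pi}(x),b_{R,\pi}(y)\in\{0,1\}$ be as above, and let $k_A$ and $k_B=k-k_A$ be the numbers of Alice's and Bob's nodes on the path to $\pi$. Define vectors $\mathbf u$ and $\mathbf v$ by
\[
\mathbf u_{R,\pi}=\sqrt{w_R2^{-k_B}}\;a_{R,\pi}(x),\qquad
\mathbf v_{R,\pi}=\sqrt{w_R2^{-k_A}}\;b_{R,\pi}(y).
\]
The number $\mathbf u_{R,\pi}^2$ is the probability of reaching $(R,\pi)$ when Bob's bits are replaced by fair coins. So $\mathbf u$ has Euclidean length $1$, and likewise $\mathbf v$ has length at most $1$. Also $\ip{\mathbf u}{\mathbf v}=2^{-k/2}\acc(x,y)$.

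Given $r\sim_\rho s$, Alice computes $\xi=\ip{\mathbf u}{r}$ and Bob computes $\eta=\ip{\mathbf v}{s}$. Expanding gives $\E[\xi\eta]=\rho\ip{\mathbf u}{\mathbf v}$, second moments at most $1$, and fourth moments at most $3$. Alice privately rounds $\xi$ to an adjacent integer $\tilde\xi$, without bias. Then
\[
\E[\tilde\xi\eta]=\rho\,2^{-k/2}\acc(x,y),\qquad
\E[\tilde\xi^2\eta^2]\le\E[(\xi^2+1)\eta^2]\le4,\qquad
\E|\tilde\xi|=\E|\xi|\le1 .
\]
The players repeat this independently $T=\lceil1500\cdot2^k/\rho^2\rceil$ times. Alice sends each $\tilde\xi$ in signed unary, using $|\tilde\xi|+2$ bits, and Bob accepts if the average of the products $\tilde\xi\eta$ is at least $\frac7{15}\rho\,2^{-k/2}$. By~\eqref{eq:weak}, the mean lies on the correct side of this threshold by at least $\frac2{15}\rho\,2^{-k/2}$. Chebyshev's inequality bounds the error by $225\cdot2^k/(\rho^2T)\le.15$. The expected message length is at most $3T$, so cutting the message off at $18T$ bits adds at most $1/6$ to the error. The total is below $1/3$.
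\end{proof}

\subsection{The separation}

\begin{proposition}[\cite{CGMS15}]\label{prop:psr}
There is a constant $C$ such that $\psr^{\rm ow}(\SGIP^n_q)\le C\log q$ for all $q\ge2$ and all $n$.
\end{proposition}

\begin{proof}
The players share independent uniform indices $i_1,\dots,i_{200q}\in\{1,\dots,n\}$. The set $J=\{j:x_{i_j}=1\}$ has expected size at most $205$, so $|J|\le4100$ except with probability $.05$. In that case Alice sends $J$, using $O(\log q)$ bits. Bob accepts if at least $150$ of the $j\in J$ have $y_{i_j}=1$. This count is binomial with variance at most $205$. Its mean is at least $180$ on \yes-instances and at most $120$ on \no-instances. The error is therefore at most $.05+205/30^2<1/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:separation}]
The claim is asymptotic, so we may assume $k\ge C$. Take $P=(\SGIP^n_q)_n$ with $q=2^{\lfloor k/C\rfloor}$. Proposition~\ref{prop:psr} gives $\psr^{\rm ow}(P)\le k$. Theorem~\ref{thm:main} gives $\isr_\rho(P)\ge\sqrt q/24=2^{\Omega(k)}$ for every $\rho<1$.
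\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Setup}

The first bound in the theorem is trivial for $q<36$. In this section and the next we therefore fix $q\ge36$ and $\rho\in[0,1)$, and set
\[
\lambda=6/\sqrt q,\qquad p=1+\lambda\in(1,2].
\]

\begin{definition}
Let $B_N$ be the product distribution $\Bern(1/q)\times\Bern(1/2)$ on $\{0,1\}^2$. Let $B_Y$ give probabilities $\frac1q$, $\frac12-\frac1q$ and $\frac12$ to $(1,1)$, $(0,1)$ and $(0,0)$, respectively. Let $\dno=B_N^{\otimes n}$.
\end{definition}

The distributions $B_N$ and $B_Y$ have the same marginals. Under $B_Y$ the pair $(1,0)$ never occurs, and the two bits have covariance $1/(2q)$. Norms of functions of Alice's bits are taken with respect to $\Bern(1/q)$, and those of Bob's bits with respect to $\Bern(1/2)$.

Here is the dichotomy. Its proof is in Section~\ref{sec:one}.

\begin{lemma}[One coordinate]\label{lem:one}
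Let $\delta\in(0,1]$ and $\tau=(\delta/q^2)^{5/(1-\rho)}$. Let $U_r,V_s\colon\{0,1\}\to[\delta,1]$ be families of functions indexed by $r$ and by $s$, and put
\begin{gather*}
S=\E_{r\sim_\rho s}\bigl[\|U_r\|_p\|V_s\|_p\bigr],\\
S_N=\E_{r\sim_\rho s}\,\E_{(x,y)\sim B_N}[U_r(x)V_s(y)],\qquad
S_Y=\E_{r\sim_\rho s}\,\E_{(x,y)\sim B_Y}[U_r(x)V_s(y)].
\end{gather*}
Then $S_N\le S$. Moreover, either $S_Y\le S$ or $S_N\le S-\tau$.
\end{lemma}

\subsection{The potential and the hard distribution}

Fix a $k$-bit protocol, with functions $a_\pi,b_\pi$ as in~\eqref{eq:rect}; on inputs outside the promise it may behave arbitrarily. Set $\delta=2^{-k}/100$ and let $\tau$ be as in Lemma~\ref{lem:one}. Put $\hat a_\pi=\max\{a_\pi,\delta\}$ and $\hat b_\pi=\max\{b_\pi,\delta\}$. For prefixes $x_{\le t},y_{\le t}\in\{0,1\}^t$, define the potential
\[
\Psi_t(x_{\le t},y_{\le t})=\sum_\pi\E_{r\sim_\rho s}\Bigl[\,\|\hat a_\pi(x_{\le t}\,\cdot\,,r)\|_p\ \|\hat b_\pi(y_{\le t}\,\cdot\,,s)\|_p\Bigr],
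\]
where each norm is taken over the remaining $n-t$ input bits, drawn independently.

At the end, $\Psi_n(x,y)\ge\acc(x,y)$ by~\eqref{eq:rect}. At the start, $\Psi_0$ is a number, and $\Psi_0\le2^k$. We also need a sharper bound. Since $\hat a_\pi^{\,p}\hat b_\pi^{\,p}\le\hat a_\pi\hat b_\pi\le a_\pi b_\pi+\delta$, Jensen's inequality over $(\pi,r,s)$ gives
\begin{equation}\label{eq:start}
\Psi_0^{\,p}\ \le\ 2^{k(p-1)}\sum_\pi\E_{r\sim_\rho s}\,\E_{\dno}\bigl[\hat a_\pi^{\,p}\,\hat b_\pi^{\,p}\bigr]\ \le\ 2^{\lambda k}\bigl(\E_\dno[\acc]+.01\bigr).
\end{equation}

\begin{lemma}[Greedy construction]\label{lem:greedy}
There is a distribution $\dyes$ on pairs $(x,y)\in\{0,1\}^n\times\{0,1\}^n$ under which the bits of $x$ are independent $\Bern(1/q)$ variables and
\[
\E_\dyes[\acc(x,y)]+\tau\,\E_\dyes\bigl[\,|x|-\ip{x}{y}\,\bigr]\le\Psi_0 .
\]
\end{lemma}

\begin{proof}
Draw the pairs $(x_t,y_t)$ for $t=1,\dots,n$ in order. Suppose the first $t-1$ pairs have been fixed. If drawing $(x_t,y_t)$ from $B_Y$ makes the expectation of $\Psi_t$ at most $\Psi_{t-1}$, do so. Otherwise draw it from $B_N$, and call step $t$ \emph{exceptional}. This rule does not look at any particular value of $(r,s)$, since $\Psi_t$ averages over them. In both cases $x_t\sim\Bern(1/q)$ given the past, so $x$ has the required law.

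Consider an exceptional step. For each leaf $\pi$, apply Lemma~\ref{lem:one} to
\[
U_r(x_t)=\|\hat a_\pi(x_{<t}\,x_t\,\cdot\,,r)\|_p,\qquad
V_s(y_t)=\|\hat b_\pi(y_{<t}\,y_t\,\cdot\,,s)\|_p .
\]
We have $\|U_r\|_p=\|\hat a_\pi(x_{<t}\,\cdot\,,r)\|_p$, and similarly for $V_s$. Hence the quantities $S$ sum over $\pi$ to $\Psi_{t-1}$, while the $S_Y$ and the $S_N$ sum to the expectations of $\Psi_t$ under $B_Y$ and under $B_N$. As the step is exceptional, some leaf has $S_Y>S$. That leaf has $S_N\le S-\tau$, and every other leaf has $S_N\le S$. So the expected potential drops by at least $\tau$.

In the other steps the expected potential does not rise. If $Z$ is the number of exceptional steps, then summing over $t$ gives $\E\Psi_n+\tau\,\E Z\le\Psi_0$. Finally, $\Psi_n\ge\acc$, and $Z\ge|x|-\ip{x}{y}$ because the pair $(1,0)$ can occur only in an exceptional step.
\end{proof}

\subsection{Completing the proof}

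\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose the protocol satisfies~\eqref{eq:weak} for $\SGIP^n_q$, and that $k<\frac{1-\rho}{26}\log n-\log q$. We must show that $k\ge\sqrt q/12-1$. Since $q\ge36$, we have $q^2/\delta\le(2^kq)^4$ and $10^7\le q^5$. Therefore
\[
n>(2^kq)^{26/(1-\rho)}\ge10^7\cdot2^kq/\tau .
\]
Each of the following events then has probability at most $.001$.
\begin{itemize}
\item Under $\dno$ or $\dyes$, the event $\bigl||x|-n/q\bigr|>.01n/q$. Chebyshev's inequality gives the bound $10^4q/n$.
\item Under $\dno$, the event $\ip{x}{y}\ge.6n/q$. Chebyshev's inequality gives the bound $50q/n$.
\item Under $\dyes$, the event $|x|-\ip{x}{y}>.09n/q$. Lemma~\ref{lem:greedy} bounds the mean of $|x|-\ip xy$ by $2^k/\tau$, so Markov's inequality gives the bound $12\cdot2^kq/(\tau n)$.
\end{itemize}
Thus $\dno$ produces a \no-instance, and $\dyes$ a \yes-instance, with probability at least $.998$. By~\eqref{eq:weak}, $\E_\dno[\acc]\le.34$ and $\E_\dyes[\acc]\ge.59$. Lemma~\ref{lem:greedy} and~\eqref{eq:start} now yield
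\[
.59^{1+\lambda}\le\Psi_0^{\,p}\le.35\cdot2^{\lambda k}.
\]
Hence $2^{\lambda(k+1)}\ge(2^k/.59)^\lambda\ge.59/.35>\sqrt2$, which means $k+1>1/(2\lambda)=\sqrt q/12$.

For the last assertion of the theorem, let $q\ge1$ be arbitrary and $n$ large. At least one bit must be sent, because $y=1^n$ belongs to both a \yes-instance and a \no-instance. The cost is therefore at least $\max\{1,\sqrt q/12-1\}\ge\sqrt q/24$.
\end{proof}

\section{The one-coordinate lemma}\label{sec:one}

We use Bonami's inequality $\|T_\rho f\|_2\le\|f\|_{1+\rho^2}$ for the noise operator $T_\rho$ on the uniform cube. Combined with Cauchy--Schwarz, it reads as follows.

\begin{theorem}[Bonami~\cite{Bon70}; see {\cite[Chapter 9]{OD14}}]\label{thm:bonami}
For all $m$ and all $f,h\colon\{+1,-1\}^m\to\mathbb R$,
\[
\E_{r\sim_\rho s}[f(r)h(s)]\le\|f\|_{1+\rho^2}\,\|h\|_2 .
\]
\end{theorem}

The inequality extends to bounded measurable functions of infinite strings by martingale convergence, so no bound on the amount of randomness is assumed. We also need a quantitative form of $\|W\|_p\ge\E W$.

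\begin{fact}\label{fact:gain}
If $W$ takes values in $(0,K]$, then $\|W\|_p\ge\E W+\lambda\Var(W)/(2K)$.
\end{fact}

\begin{proof}
On $(0,K]$, the function $w\mapsto w^p$ has first derivative at most $pK^{p-1}$ and second derivative at least $p\lambda K^{p-2}$. The mean value theorem and Taylor's theorem at $\E W$ give
\[
pK^{p-1}\bigl(\|W\|_p-\E W\bigr)\ \ge\ \E[W^p]-(\E W)^p\ \ge\ \tfrac12\,p\lambda K^{p-2}\Var(W).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
First fix $r$ and $s$ and drop them from the notation. Put
\[
u=\E U,\quad v=\E V,\quad\alpha=U(1)-U(0),\quad\beta=V(1)-V(0),\quad g=\|U\|_p\|V\|_p-uv .
\]
The expectation of $U(x)V(y)$ is $uv$ under $B_N$ and $uv+\alpha\beta/(2q)$ under $B_Y$. Since $\Var U\ge\alpha^2/(2q)$ and $\Var V=\beta^2/4$, Fact~\ref{fact:gain} gives
\begin{equation}\label{eq:gain}
g\ \ge\ \lambda\Bigl(\frac{v\,\alpha^2}{4q\max U}+\frac{u\,\beta^2}{8\max V}\Bigr).
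\end{equation}
We draw two consequences. First, since $U$ and $V$ take values in $[\delta,1]$,
\begin{equation}\label{eq:crude}
g\ge\kappa(\alpha^2+\beta^2),\qquad\text{where }\kappa=\delta/q^2 .
\end{equation}
Second,
\begin{equation}\label{eq:cross}
|\alpha\beta|/q\ \le\ g+\alpha^2|\beta|/\delta .
\end{equation}
If $|\alpha|>\delta$, the last term alone suffices for~\eqref{eq:cross}. If $|\alpha|\le\delta$, then $\max U\le u+\delta\le2u$. Also $\max V\le2v$, because Bob's bit is uniform. In this case \eqref{eq:gain} and the AM--GM inequality give
\[
g\ge\lambda\Bigl(\frac{v\alpha^2}{8qu}+\frac{u\beta^2}{16v}\Bigr)\ge\frac{2\lambda|\alpha\beta|}{\sqrt{128q}}=\frac{12}{\sqrt{128}}\cdot\frac{|\alpha\beta|}{q}\ge\frac{|\alpha\beta|}q .
\]

Now let $r\sim_\rho s$ vary, and note that $\alpha$ depends only on $r$ and $\beta$ only on $s$. Put $G=\E g=S-S_N$, which is nonnegative by~\eqref{eq:crude}. If $G\ge\tau$ we are done. So assume $G<\tau$, and put $z=G/\kappa$. Then $z\le\tau/\kappa\le\kappa^{4/(1-\rho)}\le1$, and~\eqref{eq:crude} shows that $\E\alpha^2\le z$ and $\E\beta^2\le z$. Apply Theorem~\ref{thm:bonami} to $f=\alpha^2$ and $h=|\beta|$. Using $|\alpha|\le1$, and then $\frac1{1+\rho^2}\ge1-\frac\rho2$, we get
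\[
\E\bigl[\alpha^2|\beta|\bigr]\ \le\ (\E\alpha^2)^{\frac1{1+\rho^2}}\,(\E\beta^2)^{\frac12}\ \le\ z^{1+\frac{1-\rho}2}\ \le\ \kappa^2z\ =\ \kappa G\ \le\ \delta G .
\]
Averaging~\eqref{eq:cross} therefore gives
\[
S_Y-S_N=\frac{\E[\alpha\beta]}{2q}\ \le\ \frac G2+\frac{\E[\alpha^2|\beta|]}{2\delta}\ \le\ G\ =\ S-S_N ,
\]
that is, $S_Y\le S$.
\end{proof}

\section{Conclusions}

The noise in the shared randomness enters the lower bound at exactly one point: the exponent $\frac1{1+\rho^2}+\frac12$ in the proof of Lemma~\ref{lem:one} exceeds $1$ when $\rho<1$. The value of $\rho$ affects only the number of exceptional steps, and hence only how large $n$ must be.

We have not determined the exact complexity of $\SGIP^n_q$. The estimator of Section~\ref{sec:general}, applied to $x\sqrt{.99q/n}$ and $y/\sqrt n$, solves the problem with $O(q/\rho^2)$ bits, while our lower bound, like that of~\cite{CGMS15}, is $\Omega(\sqrt q)$. For uniform bits with correlation $\theta$, Hadar, Liu, Polyanskiy and Shayevitz~\cite{HLPS19} obtain the tight bound $\Omega(1/\theta^2)$ through a strong data-processing inequality for interactive protocols. Can their argument be combined with a greedy choice of coordinates to give $\Omega(q)$?

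\end{document}
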